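# A short proof of the Liouville classification for the Kovalevskaya case on the Lie algebra so(4)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The top found by S. V. Kovalevskaya [1] is an integrable system on the dual of the Lie algebra $e(3)$. I. V. Komarov [2] extended it to the pencil $so(3,1)$–$e(3)$–$so(4)$ with parameter $\varkappa$. We consider the compact case $\varkappa>0$.

For the classical top, G. G. Appelrot [3] sorted the special motions by the multiple roots of Kovalevskaya's polynomial, and M. P. Kharlamov [4] found the bifurcations of the Liouville tori. A finer question is the classification of the foliations on isoenergy surfaces up to *Liouville equivalence*. By this we mean a leaf-preserving diffeomorphism that respects the direction of the flow on the critical circles. It is allowed to reverse the orientation of the surface.

**Theorem 1.1** (A. T. Fomenko, H. Zieschang [5, 6]). *Two Liouville foliations on oriented nonsingular isoenergy surfaces are related by an orientation-preserving Liouville equivalence if and only if their marked molecules coincide.*

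A. V. Bolsinov, P. Richter and A. T. Fomenko [7] computed the marked molecules of the classical top. For $so(4)$, I. K. Kozlov [8] found the bifurcation diagrams and their singularities, and V. A. Kibkalo [9] then obtained the marked molecules. The case $so(3,1)$ is treated in [11, 12]. We give a new proof of the classification in [9], with one correction.

**Theorem 1.2.** *Let $\varkappa>0$.*

1) *The foliation on any nonsingular isoenergy surface is one of the foliations 1–32 of Table 5, and each of them occurs. Their Fomenko–Zieschang invariants are given in Tables 4 and 5.*

2) *The Liouville equivalences between their connected components are exactly those generated by*
$$1\sim7\sim11,\qquad 2\sim9,\qquad 13\sim31,\qquad 15\sim27,\qquad 12\sim15 .$$
*All but the last can be chosen to preserve the direction of growth of the additional integral $K$. Hence there are exactly 27 classes if this direction must be preserved, and exactly 26 otherwise.*

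**Remark 1.1.** The numbering 1–32 is that of [9]. Theorem 1.2 of [9] asserts that there are 27 classes $L_1,\dots,L_{27}$ with no condition on $K$. Its table puts molecules 12 and 15 in $L_9$, and molecule 27 in a separate class $L_{23}$. We show that this list is complete and that its members are distinct, except that $L_9=L_{23}$. Under that convention the number 27 must therefore be replaced by 26 (see also Remark 3.1).

The proof in [9] finds every possible order of the singular points of the diagram along the energy axis. This takes 25 curves, which cut the plane of orbits into 61 subregions, and some numerical estimates. The admissible bases of the classical top are taken from [7].

We need neither that partition nor those bases. We start from the same results of Kozlov and express them through the roots of one cubic, in the spirit of [3, 4]. Two steps remain.

1. In terms of the roots, the regular values for all orbits together form five contractible sets. So each admissible basis can be computed once, at a convenient singular point.
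2. The atoms of an isoenergy surface are read from the graph of one rational function. Five cases give the 32 molecules.

Comparing cycles near singular points is the method of loop molecules of [7].

## 2. Statement of the problem

### 2.1. The system on the orbits

On $\mathbb R^6(\mathbf J,\mathbf x)$ take the bracket
$$\{J_i,J_j\}=\varepsilon_{ijk}J_k,\qquad \{J_i,x_j\}=\varepsilon_{ijk}x_k,\qquad \{x_i,x_j\}=\varkappa\varepsilon_{ijk}J_k$$
and the commuting functions
$$H=J_1^2+J_2^2+2J_3^2+2x_1,\qquad K=(J_1^2-J_2^2-2x_1+\varkappa)^2+(2J_1J_2-2x_2)^2 .$$
The regular orbits are
$$M_{a,b}=\{\mathbf x^2+\varkappa\mathbf J^2=a,\ \langle\mathbf x,\mathbf J\rangle=b\},\qquad a>2\sqrt\varkappa\,|b| .$$
Let $\Sigma^{a,b}$ be the bifurcation diagram of $(H,K)$ on $M_{a,b}$. A nonempty surface $Q_{a,b,h}=M_{a,b}\cap\{H=h\}$ is *nonsingular* if the line $H=h$ contains no singular point of $\Sigma^{a,b}$.

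The scaling $(\mathbf J,\mathbf x,\varkappa)\mapsto(c\mathbf J,c^2\mathbf x,c^2\varkappa)$, $c>0$, identifies the foliations for all positive $\varkappa$. We therefore **let $\varkappa$ vary**. Changing the signs of $J_1,J_2,x_3$ preserves the system and replaces $b$ by $-b$, so we assume $b\ge0$.

### 2.2. The cubic

Let $\Omega$ be the set of all $(\varkappa,a,b,h,k)$ with $\varkappa>0$, $b>0$ and $a>2\sqrt\varkappa\,b$. Denote by $0<p<q$ the roots of $\varkappa s^2-as+b^2$. Up to the factor $2\varkappa$, these are the coordinates on the set of orbits used in [9]. Put $m=(h-\varkappa)/2$ and
$$F(s)=4(s-m)^2-\frac{4\varkappa(s-p)(s-q)}{s}=4\Big(s^2-hs-\frac{b^2}{s}\Big)+4(m^2+a).\tag{1}$$
The solutions of $F(s)=k$ are the roots of
$$\Phi(s)=\tfrac14 s\,(F(s)-k)=s^3-hs^2+(m^2+a-k/4)\,s-b^2 .$$

By [8, Lemma 1], $\Sigma^{a,b}$ lies in the union of the line $k=0$, the parabolas $k=(h-\varkappa-2p)^2$ and $k=(h-\varkappa-2q)^2$, and the curve
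$$h=2z+b^2/z^2,\qquad k=4a-4b^2/z+b^4/z^4-2\varkappa h+\varkappa^2 .$$
By (1), the parabolas are $k=F(p)$ and $k=F(q)$, and the last curve is $F'(z)=0$, $k=F(z)$. So at a critical value with $k>0$, either $p$ or $q$ is a root of $\Phi$, or $\Phi$ has a multiple root.

The notation for the roots will indicate their type:

- $s$ is the real root when the other two are not real;
- $s_1<s_2<s_3$ are three positive roots;
- $z$ is a double root, and $z'=b^2/z^2$ is the remaining root.

### 2.3. The results of I. K. Kozlov

We use the following facts from [8] (Theorems 1–3, Lemma 2, Assertion 1, and the diagram for $b=0$). The singular points $y_i,z_i$ keep their names from that paper.

**Theorem 2.1** (I. K. Kozlov).

1) *The regular values with nonempty preimage form the following subsets of $\Omega$.*

| set | conditions | tori |
|---|---|---|
| $D_1$ | $p<s<q$ | 1 |
| $D_2$ | $s<p<m,\ k>0$ | 2 |
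| $D_3$ | $s_1<p<s_3<q$ | 2 |
| $D_4$ | $p<s_1,\ s_3<q$ | 2 |
| $D_5$ | $s_3<p<m,\ k>0$ | 4 |

2) *The arcs of the diagrams and their atoms are those of Table 1. On every regular orbit, the critical points over nonsingular points of the diagram form nondegenerate circles.*

3) *The singular points listed in Table 2 have the types shown there. At the points of rank 1, each singular leaf contains one critical circle. In their loop molecules, edges between saddle atoms have $r=\infty$. Edges from a saddle atom to an atom $A$ have $r=0$, except at $y_8$, where $r=1/2$.*

**Table 1.** Arcs. The arrow shows the transition as $k$ increases.

| arc | conditions | transition | atoms | possible left ends; right ends |
|---|---|---|---|---|
| $\alpha_1$ | $s=p>m$ | $\varnothing\to D_1$ | $A$ | $y_1$; $y_2,y_{12},z_9$ |
| $\alpha_2$ | $s_3=p>m$ | $\varnothing\to D_3$ | $2A$ | $y_{12}$; $y_{13}$ |
| $\beta_1$ | $s=p<m$ | $D_2\to D_1$ | $B$ | $y_2$; $y_3,y_7,z_{10}$ |
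| $\beta_2$ | $s_1=p,\ s_3<q$ | $D_3\to D_4$ | $C_2$ | $y_3$; $y_5,z_5$ |
| $\beta_3$ | $s_3=p<m$ | $D_5\to D_3$ | $2B$ | $y_7,y_{13}$; $y_8$ |
| $\gamma_1$ | $z<0,\ p<z'<q$ | $D_1\to\varnothing$ | $A$ | $y_1$; $z_4$ |
| $\gamma_2$ | $z'<p<z<q$ | $D_2\to D_3$ | $2A^*$ | $y_3,y_8$; $z_2$ |
| $\gamma_3$ | $p<z'<z<q$ | $D_1\to D_4$ | $B$ | $y_6$; $y_3,z_8$ |
| $\gamma_4$ | $p<z<z'<q$ | $D_4\to D_1$ | $A$ | $y_6$; $y_5,z_6$ |
| $\gamma_5$ | $0<z<p<z'<q$ | $D_3\to D_1$ | $B$ | $y_5,y_7,y_{12}$; $z_3$ |
| $\gamma_6$ | $0<z<z'<p<m,\ k>0$ | $D_5\to D_2$ | $2B$ | $y_9,y_{11}$; $y_7$ |
| $\gamma_7$ | $z'<z<p<m,\ k>0$ | $D_2\to D_5$ | $2A$ | $y_9,y_{10}$; $y_8$ |
| $\delta_1$ | $s<p<m,\ k=0$ | $\varnothing\to D_2$ | $2A$ | $y_2,y_{10}$; $y_{11},z_1$ |
| $\delta_2$ | $s_3<p<m,\ k=0$ | $\varnothing\to D_5$ | $4A$ | $y_{11},y_{13}$; $y_{10}$ |
| $\xi_1$ | $s=q$ | $D_1\to\varnothing$ | $A$ | $z_4$; $z_3,z_6,z_{11}$ |
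| $\xi_2$ | $s_1<p,\ s_3=q$ | $D_3\to\varnothing$ | $2A$ | $z_3,z_5$; $z_2$ |
| $\xi_3$ | $z'<p<m,\ q<z,\ k>0$ | $D_2\to\varnothing$ | $2A$ | $z_2,z_{10}$; $z_1$ |
| $\xi_4$ | $p<s_1,\ s_3=q$ | $D_4\to\varnothing$ | $2A$ | $z_6$; $z_5,z_8$ |
| $\xi_5$ | $p<z'<q<z$ | $D_1\to\varnothing$ | $A$ | $z_8,z_{11}$; $z_9,z_{10}$ |

**Table 2.** The singular points that we use. Arcs are listed from bottom to top.

| point | arcs on the left | arcs on the right | type |
|---|---|---|---|
| $y_7$ | $\gamma_6,\beta_1$ | $\beta_3,\gamma_5$ | $B\times B$ |
| $y_3$ | $\beta_1,\gamma_3$ | $\gamma_2,\beta_2$ | $(B\times C_2)/\mathbb Z_2$ |
| $y_{12}$ | $\alpha_1$ | $\alpha_2,\gamma_5$ | $A\times B$ |
| $y_{11}$ | $\delta_1$ | $\delta_2,\gamma_6$ | $A\times B$, two copies |
| $z_3$ | $\gamma_5,\xi_1$ | $\xi_2$ | $A\times B$ |
| $z_5$ | $\beta_2,\xi_4$ | $\xi_2$ | $A\times C_2$ |
| $z_{10}$ | $\beta_1,\xi_5$ | $\xi_3$ | $A\times B$ |
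| $y_1$ | | $\alpha_1,\gamma_1$ | $A\times A$ |
| $z_1$ | $\delta_1,\xi_3$ | | $A\times A$, two copies |
| $y_5$ | $\beta_2,\gamma_4$ | $\gamma_5$ | rank 1 |
| $y_6$ | | $\gamma_3,\gamma_4$ | rank 1 |
| $y_8$ | $\gamma_7,\beta_3$ | $\gamma_2$ | rank 1, two copies |
| $y_9$ | | $\gamma_7,\gamma_6$ | rank 1, two copies |
| $y_4$ ($b=0$) | $\gamma_1$ | $\gamma_3$, then $\gamma_4$ and $\gamma_1$ merged | rank 1 |

The product models are the standard ones for these types and atoms [6, Ch. 9]. At $y_3$ the group acts on $B$ by a half-turn and exchanges the vertices of $C_2$. The product tori that it preserves are those between $\beta_1$ and $\gamma_2$, that is, those over $D_2$.

In [8] the diagrams are drawn separately for nine open regions of orbits. Our tables are written out from the equations of the curves and the lists of singular points and arcs in [8, 9]. Passing to the roots is a relabelling, because the ends of the arcs are the following coincidences:

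- $z'=p$ at $y_1,y_3,y_7,y_{12},z_9,z_{10}$, and $z'=q$ at $z_3,z_4,z_6,z_{11}$;
- $z=p$ at $y_5,y_8$, $z=q$ at $z_2,z_8$, and $z=z'$ at $y_6,y_9$;
- $p=m$ at $y_2,y_{13}$, $F(p)=F(q)$ at $z_5$, and $F(z)=0$ at $y_{10},y_{11},z_1$.

For example, $\gamma_3$ starts at the cusp $y_6$, where $p<z=z'<q$. Along it $z$ grows until $z'=p$ or $z=q$. The names of the arcs follow [7, 9], except that one symbol stands for all the atoms over an arc.

**Remark 2.1.** A nondegenerate critical circle survives a small change of the parameters. Saddle circles on one leaf stay on one level, since they lie over the same curve. So the foliation over a path that crosses the arcs transversally and avoids the singular points does not change. This extends Table 1 to the boundaries of the nine regions. It also lets us perturb a nonsingular $Q_{a,b,h}$ so that $b>0$ and the parameters are in general position.

## 3. Main results

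### 3.1. Admissible bases

Orient every Liouville torus by the frame $(\operatorname{sgrad}K,\operatorname{sgrad}H)$, and write $c\cdot c'$ for the intersection number of cycles. Orient $Q_{a,b,h}$ so that this is the boundary orientation of $\{K\le k\}$.

We recall the definition of admissible bases $(\lambda,\mu)$ from [6, Ch. 4]. They satisfy $\lambda\cdot\mu=1$ on the upper boundary tori of an atom and $\lambda\cdot\mu=-1$ on the lower ones.

- For a saddle atom, $\lambda$ is the Seifert fibre, directed by the flow on the critical circles. The cycles $\mu$ bound a cross-section. For $A^*$ they instead sum to $\lambda/2$ in the rational homology of the atom.
- For an atom $A$, let $w(c)$ be the number of turns of a cycle $c$ along the critical circle, directed by the flow. Then $w(\lambda)=0$ and $w(\mu)=1$. Thus $w(c)=\lambda\cdot c$ at a minimum of $K$, and $w(c)=c\cdot\lambda$ at a maximum.

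**Lemma 3.1.** *The sets $D_1,\dots,D_5$ are contractible. Every row of Table 1 other than $\xi_3$ defines a connected subset of $\Omega$.*

The proof is in §4.1. By this lemma, a basis of cycles on one torus over $D_i$ extends uniquely over all of $D_i$. In such bases, an admissible basis found at one point of an arc is valid along that arc for all orbits. The arc $\xi_3$ will be treated in each diagram separately.

Consider a point of rank 0 with model $(V'\times V'')/G$. Each nearby torus is the image of a product $c'\times c''$ of level circles. Two bifurcation curves pass through the point. The critical circles over the first are $c'\times\{\text{vertex}\}$, and those over the second are $\{\text{vertex}\}\times c''$. The flow on them directs $c'$ and $c''$.

**Lemma 3.2.** *If the first curve has the greater slope $dk/dh$, then $c'\cdot c''=1$. The exception is a product torus preserved by $G=\mathbb Z_2$, where $c'\cdot c''=2$.*

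*Proof.* Only the sign is in question. Near the equilibrium, $H$ and $K$ are functions of the quadratic normal forms $f',f''$ of the two factors. Scale these so that, as functions of $(f',f'')$, we have $dH=df'+df''$ and $dK=k'df'+k''df''$ at the origin. Then $k',k''$ are the two slopes, and $\operatorname{sgrad}f'$, $\operatorname{sgrad}f''$ direct $c'$, $c''$. Finally,
$$\operatorname{sgrad}K\wedge\operatorname{sgrad}H=(k'-k''+o(1))\,\operatorname{sgrad}f'\wedge\operatorname{sgrad}f''.\qquad\square$$

For centre–centre points an equivalent rule is [9, Assertion 3.1]. The next rule is also familiar; compare [7, 14].

**Lemma 3.3.** *Take an edge of the loop molecule of a rank 1 point in Table 2. If both its ends are at saddle atoms, their cycles $\lambda$ coincide. If it joins a saddle atom with fibre $\lambda$ to an atom $A$, then $w(\lambda)=1$, except at $y_8$, where $w(\lambda)=2$.*

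*Proof.* The marks $r$ in Theorem 2.1 give these statements up to sign. Let $C$ be the critical circle of the singular leaf. All nearby critical circles run close to $C$ and in its direction.

If the leaf is $C$ itself, the nearby tori lie in a tubular neighbourhood of $C$. There all critical circles are homologous to positive multiples of $C$, so the signs are positive.

Otherwise we use a special case of a theorem of N. T. Zung [13]: *in a real-analytic integrable system with two degrees of freedom, a compact two-dimensional leaf whose critical points form one closed trajectory has a neighbourhood with a locally free circle action preserving $H$ and $K$.* Direct the action along the flow on $C$. The nearby critical circles are its orbits, with the same direction. So its regular orbit is the cycle $\lambda$ of every nearby saddle atom, and it has $w>0$ in every nearby atom $A$. $\square$

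**Assertion 3.1.** *The tori over $D_1,\dots,D_5$ have bases $(u,v)$ with $u\cdot v=1$ in which the bases of Table 3 are admissible. On the torus that passes through $\gamma_4$ from $D_4$ to $D_1$, the basis $(u,v)$ becomes $(u,v-u)$. On the tori that pass through $\gamma_7$ from $D_5$ to $D_2$, it becomes $(u,v-2u)$.*

**Table 3.** Admissible bases. The integer $j$ does not affect the marks.

| atoms | on the lower tori | on the upper tori |
|---|---|---|
| $\beta_1,\beta_3$ | $(v,\ u)$ | $(v,\ -u)$ |
| $\gamma_5,\gamma_6,\beta_2$ | $(u,\ -v)$ | $(u,\ v)$ |
| $\gamma_3$ | $(v-u,\ v)$ | $(v,\ -u)$ |
| $\gamma_2$ | $(v-2u,\ v-u)$ | $(v,\ -u)$ |
| $\alpha_1,\alpha_2,\delta_1,\delta_2$ | | $(u,\ v)$ |
| $\gamma_7$ | | $(2u-v,\ u)$ |
| $\xi_1,\xi_2,\xi_4$ | $(-u,\ v)$ | |
| $\xi_3,\xi_5$ | $(ju-v,\ -u)$ | |
| $\gamma_4$ | $(v-u,\ u)$ | |
| $\gamma_1$ | $(v-2u,\ u)$ | |

*Proof.* Slopes are compared by the order of the arcs in Table 2.

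1. *The bases $(u,v)$.* The four sectors at $y_7$ lie in $D_1,D_2,D_3,D_5$, and the model $B\times B$ contains all their tori. Let $u$ be the factor circles that are fibres of $\gamma_5,\gamma_6$, and $v$ those that are fibres of $\beta_1,\beta_3$. Lemma 3.2 gives $u\cdot v=1$. Each of these atoms is the product of its fibre with $B$, so the other cycles bound a cross-section. This gives their entries.

   At $y_3$, Lemma 3.2 gives
   $$\lambda_\beta\cdot\lambda_\gamma=1\ \text{ over }D_1,D_3,D_4,\qquad \lambda_\beta\cdot\lambda_\gamma=2\ \text{ over }D_2,\tag{2}$$
   where $\beta,\gamma$ are the arcs bounding the sector. Over $D_4$ we define $u=\lambda_{\beta_2}$ and $v=\lambda_{\gamma_3}$.

2. *The fibres of $\beta_2,\gamma_3,\gamma_2$.* Apply Lemma 3.3. At $y_5$ it shows that $\lambda_{\beta_2}=u$ over $D_3$, and that passage through $\gamma_4$ takes $u$ to $u$. The passage preserves orientation, so it takes $v$ to $v+iu$ for some integer $i$. By the lemma at $y_6$, this cycle is $\lambda_{\gamma_3}$ over $D_1$. Now (2) reads $v\cdot(v+iu)=1$, so $i=-1$.

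   At $y_9$ the lemma shows that passage through $\gamma_7$ takes $u$ to $u$, and hence $v$ to some $v+i'u$. By the lemma at $y_8$, this cycle is $\lambda_{\gamma_2}$ over $D_2$, while $\lambda_{\gamma_2}=v$ over $D_3$. Now (2) gives $i'=-2$.

3. *Their cycles $\mu$.* Use the model at $y_3$. The surface $\{\mathrm{pt}\}\times C_2$ is a cross-section of $\beta_2$, bounded by the cycles $\lambda_\gamma=v$. The surface $B\times\{\mathrm{pt}\}$ is a cross-section of $\gamma_3$, bounded by the cycles $\lambda_\beta$. These are $v$ below and $u$ above.

   In $\gamma_2$, the surface $B\times\{\mathrm{pt}\}$ shows that the lower $v$ is homologous to twice the upper $u$. So the two cycles $\mu$ in Table 3 sum to $(v-2u)/2=\lambda/2$, as required.

4. *Centre–saddle points.* At $y_{12},y_{11},z_3,z_5,z_{10}$, the fibre of the saddle atom is the circle of the factor $A$. It therefore contracts in the adjacent atoms $A$. At all five points the saddle arc has the greater slope. By Lemma 3.2, the cycle $\lambda$ of an adjacent atom $A$ equals the saddle fibre at a minimum, and its negative at a maximum. This gives the entries for $\alpha_1,\alpha_2,\delta_1,\delta_2,\xi_1,\xi_2,\xi_4$, and for $\xi_5$ with $j=0$.

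5. *Centre–centre points.* Near $y_1$ the critical circle of $\gamma_1$ is $\pm\lambda_{\alpha_1}=\pm u$. Since $\gamma_1$ has the greater slope, Lemma 3.2 gives $w(u)=1$. Every arc $\xi_3$ ends at $z_1$, where it has the smaller slope, so there $w(u)=-1$. This gives the entry for $\xi_3$.

6. *The remaining atoms.* By Lemma 3.3, the points $y_5,y_6$ give $w(u)=w(v)=1$ for $\gamma_4$. The points $y_9,y_8$ give $w(u)=1$ and $w(v)=2$ for $\gamma_7$. The point $y_4$ gives $w(\lambda_{\gamma_3})=1$ for $\gamma_1$, and this persists for small $b>0$ by Remark 2.1. With step 5 we get $w(u)=w(v-u)=1$ for $\gamma_1$. These values determine the last three entries.

Assertion 3.1 is proved. $\square$

The entries for $\xi_1,\dots,\xi_5$ agree with [9, Assertion 3.2].

### 3.2. Classes of foliations on nonsingular surfaces

The *word* of $Q_{a,b,h}$ is the list of arcs met by the line $H=h$, in order of increasing $k$.

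**Assertion 3.2.** *The words that occur for parameters in general position are exactly the 32 words of Table 5.*

The proof is in §4.2. It also tells which word belongs to given $(a,b,h)$.

*Proof of Theorem 1.2.*

1. *The molecules.* A word determines the molecule by Table 1. The only choice is how the four tori over $D_5$ are paired after $\gamma_7$. Since $y_8$ and $y_9$ consist of two identical copies, each atom $B$ receives one torus from $\delta_1$ and one from $\gamma_7$. The words 6, 7, 22, 27, 31 give two identical components, and the other words give one.

   Direct the edges by increasing $K$. On an edge, write the basis of the upper atom in terms of the basis of the lower one:
   $$\lambda^+=g_{11}\lambda^-+g_{12}\mu^-,\qquad \mu^+=g_{21}\lambda^-+g_{22}\mu^- .$$
   If $g_{12}=0$, then $r=\infty$ and $\varepsilon=\operatorname{sign}g_{11}$. Otherwise $r=g_{11}/g_{12}\bmod1$ and $\varepsilon=\operatorname{sign}g_{12}$. In that case the edge contributes $\lfloor g_{11}/g_{12}\rfloor$ to the mark $n$ at its lower end, and $\lfloor-g_{22}/g_{12}\rfloor$ at its upper end.

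   Substituting Table 3 gives Table 4. No edge between saddle atoms has $r=\infty$. So the families are the single saddle atoms that have no infinite edge. Adding the contributions gives the marks $n$ in Table 5. With Assertion 3.2 and Remark 2.1, this proves part 1).

2. *Equivalences.* The components have identical marked molecules in each of the pairs $(7,11)$, $(13,31)$ and $(15,27)$.

   Reversing the orientation of $Q$ changes the sign of $\lambda$ on atoms $A$ and the sign of $\mu$ on atoms $B$. It therefore changes $\varepsilon$ on a finite edge $A$–$A$ and preserves $\varepsilon$ on a finite edge $A$–$B$. It replaces $n$ by $-n$ on an atom $B$ whose edges all have $r=0$. Thus it turns 1 into 11 and 2 into 9. By Theorem 1.1, all these equivalences exist and preserve the direction of $K$.

   Molecules 12 and 15 both have one atom $B$, with $n=0$ and with $r=0$, $\varepsilon=1$ on all edges. These marks are unchanged when the edges are reversed, so $12\sim15$. However, $K$ has two maximal circles in 12 and one in 15. So this equivalence cannot preserve the direction of $K$.

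3. *Inequivalence.* The following data depend neither on the orientation nor on the direction of $K$: the atoms, the marks $r\in\{0,\frac12,\infty\}$, and $|n|$ for an atom $B$ whose edges all have $r=0$. Table 6 shows that they separate the 26 remaining classes.

Theorem 1.2 is proved. $\square$

**Remark 3.1.** Foliation 15 and each component of 27 are the product of a circle with the level foliation of a Morse function on $S^2$ having two minima, one saddle and one maximum. Their coincidence is consistent with the other data of [9]. There 13 and 31 belong to one class, and 15 and 27 arise from them by the same splitting of a minimal circle, at $y_2$ and $y_{13}$. By [10], the underlying manifolds are $S^1\times S^2$ and two copies of $S^1\times S^2$.

## 4. Proofs of the statements about the parameter space

### 4.1. Proof of Lemma 3.1

A point of $\Omega$ is the same as a pair $0<p<q$ together with a real monic cubic $\Phi$ such that $\Phi(0)<0$. Indeed, the cubic gives $h$ and $b$. Then $\varkappa=b^2/(pq)$ and $a=\varkappa(p+q)$, and the linear coefficient gives $k$. We describe the cubic by its roots, representing a conjugate pair by its member in the upper half-plane.

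1. The conditions that do not mention $m$ are linear in $p$, $q$ and the roots. So $D_1,D_3,D_4$ and the corresponding arcs are convex.

2. For the other sets, use $\varkappa$, $p$ and the roots as coordinates. Then $p<q$ means $\varkappa p^2<b^2$. Let $\sigma$ be the largest real root. We have $\Phi'(\sigma)=\sigma(2\sigma-h+b^2/\sigma^2)\ge0$, so
   $$h-2\sigma\le b^2/\sigma^2,$$
   with strict inequality if $\sigma$ is simple.

   On $\alpha_1,\alpha_2$ we have $p=\sigma$ and $\max(0,h-2\sigma)<\varkappa<b^2/\sigma^2$. This is a nonempty interval over each point of a convex set of roots, so these sets are connected. On $\beta_1,\beta_3$ we have $p=\sigma$ and
   $$0<\varkappa<h-2\sigma.\tag{3}$$
   Since $h$ is the sum of the roots, (3) is linear, and these sets are convex.

3. On $D_2,D_5,\gamma_6,\gamma_7,\delta_1,\delta_2$ we have $\sigma<p<m$, which implies (3). Fix $\varkappa$ and $\Phi$ satisfying (3), and increase $p$ from $\sigma$. Initially $p<q$ and $k=4(m-\sigma)^2>0$. The value $k=\mathrm{const}+4(\varkappa p+b^2/p)$ decreases strictly as long as $p<q$.

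   Since $m>\sigma$, we have $F(m)>k$. So while $k\ge0$, formula (1) forces $p<m<q$. Hence $k$ reaches zero at some $p^*$, before $p$ reaches $m$ or $q$. The six sets are therefore given by $\sigma<p<p^*$ or by $p=p^*$ over convex sets, with $p^*$ continuous. They are contractible.

Lemma 3.1 is proved. $\square$

### 4.2. Proof of Assertion 3.2

**The graph of $F$.** For $s<0$ the function $F$ is convex and has one minimum $t_0$. For $s>0$ it runs from $-\infty$ to $+\infty$, and is first concave and then convex. So it either increases, or has one local maximum $t_2$ followed by one local minimum $t_3$. In the second case $F(t_2)<F(t_0)$, since $F=k$ has at most three solutions. We obtain points
$$0<t_1<t_2<t_3<t_4<t_5,\qquad F(t_1)=F(t_3),\quad F(t_4)=F(t_2),\quad F(t_5)=F(t_0).$$

Formula (1) has two consequences.

- If $p<m$, then $F(p)=4(p-m)^2<4(t_0-m)^2<F(t_0)$.
- If $t_1<p<t_3<q$, then $4(t_3-m)^2<F(t_3)<F(p)=4(p-m)^2$. Hence $F(t_3)>0$ and $p<m$.

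**The possible words.** Raise the horizontal line at height $k$, starting from $k=0$, and compare its intersections with the graph against Table 1. A letter can appear only at the heights $0$, $F(p)$, $F(q)$, $F(t_3)$, $F(t_2)$, $F(t_0)$. Once a root is negative or exceeds $q$, this remains so, and the word has ended. The result is the following table, in which any beginning is followed by an ending from the same row.

| | position of $p$ | beginning | $t_3<q<t_4$ | $t_4<q<t_5$ | $t_5<q$ |
|---|---|---|---|---|---|
| (a) | $p<t_1$ | $\alpha_1$; $\delta_1\beta_1$ | $\gamma_3\xi_4$ | $\gamma_3\gamma_4\xi_1$ | $\gamma_3\gamma_4\gamma_1$ |
| (b) | $t_1<p<t_2$ | $\delta_1\gamma_2$ | $\beta_2\xi_4$ | $\beta_2\gamma_4\xi_1$ | $\beta_2\gamma_4\gamma_1$ |
| (c) | $t_2<p<t_3$ | $\delta_1\gamma_2$ | $\xi_2$ | $\gamma_5\xi_1$ | $\gamma_5\gamma_1$ |
| (d) | $t_3<p<t_4$ | $\alpha_2$; $\delta_2\beta_3$; $\delta_1\gamma_7\beta_3$ | $\xi_2$ | $\gamma_5\xi_1$ | $\gamma_5\gamma_1$ |
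| (e) | $t_4<p<t_5$ | $\alpha_1$; $\delta_1\beta_1$; $\delta_2\gamma_6\beta_1$; $\delta_1\gamma_7\gamma_6\beta_1$ | | $\xi_1$ | $\gamma_1$ |

The beginning is $\alpha_1$ or $\alpha_2$ exactly when $m<p$. The other beginnings in (d) correspond, in order, to $F(t_3)<0$ and $F(t_3)>0$. The others in (e) correspond to $F(t_2)<0$, to $F(t_3)<0<F(t_2)$, and to $F(t_3)>0$. The table contains $6+3+3+9+8=29$ words.

Three more words arise when $t_1<q<t_3$. If $p<t_1$, we get $\alpha_1\xi_5$ or $\delta_1\beta_1\xi_5$. If $p>t_1$, we get $\delta_1\xi_3$ when $p<m$ and $F(t_3)>0$, and an empty surface otherwise.

The remaining cases give nothing new:

- The first ending in (b) assumes $F(p)<F(q)$. Otherwise the word is $\delta_1\gamma_2\xi_2$.
- If $q<t_1$, or if $F$ increases for $s>0$, a nonempty word is $\alpha_1$ or $\delta_1\beta_1$ followed by $\xi_1$ or $\gamma_1$.
- If $p>t_5$, then $m<p$ and the surface is empty.

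**All 32 words occur.** By (1), the points $t_i$ and the differences $F(t_i)-F(t_j)$ depend only on $(b,h)$. For fixed $(b,h)$ we may choose $0<p<q$ freely, by setting $\varkappa=b^2/(pq)$ and $a=\varkappa(p+q)$. Then
$$2(m-p)=h-2p-b^2/(pq).$$

For rows (a)–(d), take $b=6$ and $h=13$. Then $(t_1,\dots,t_5)=(1,2,6,9,16)$, and $q=8,10,20$ represent the three columns.

(a) We have $m<p$ for $p$ near $0$, and $m>p$ for $p$ just below $1$. The same holds for $q=5$, which gives the two words ending in $\xi_5$.

(b) Take $p$ just above $1$. Then $F(p)$ is close to $F(6)$, so $F(p)<F(q)$.

(c) Take $p=3$. If instead $q$ tends to $6$ from below, then $m\to11/2$ and $F(6)\to1$. This gives $\delta_1\xi_3$.

(d) Move $p$ from $6$ to $7$. At the start $m>p$ and $F(t_3)=F(p)>0$. At the end $m<p$. At the first point where $m=p$ we have $F(t_3)<F(p)=0$. So all three beginnings occur.

(e) Take $b=1$ and $h$ slightly greater than $3$. Then $t_1,\dots,t_4$ are close to $1$ and $t_5$ is close to $4$. Let $q=2$ or $q=5$, and move $p$ from $t_4$ to $3/2$. At the start $2(m-p)$ is close to $1-1/q>0$, and $F(t_3)$ is close to $(1-1/q)^2>0$. At the end $m<p$. At the first point where $m=p$ we have $F(t_2)<F(p)=0$. Since $F(t_2)-F(t_3)$ is a positive constant, all four beginnings occur.

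Each word is obtained on an open set of parameters, so it occurs on a nonsingular surface. The scaling of §2.1 carries these examples to any prescribed $\varkappa>0$. Assertion 3.2 is proved. $\square$

## Tables of invariants

**Table 4.** Marks on the edges. A row applies to every edge from one of its lower atoms to one of its upper atoms. By Assertion 3.1, an edge that passes through $\gamma_4$ and ends at $\gamma_1$ or $\xi_1$ is counted as ending at $\gamma_4$ or $\xi_4$, respectively. An edge from $\delta_1$ that passes through $\gamma_7$ is counted as starting at $\delta_2$.

| lower atom | upper atom | $(g_{11},g_{12};\,g_{21},g_{22})$ | $r$ | $\varepsilon$ | to lower $n$ | to upper $n$ |
|---|---|---|---|---|---|---|
| $\alpha_1,\gamma_5$ | $\gamma_1$ | $(-2,1;\,1,0)$ | $0$ | $+1$ | $-2$ | |
| $\alpha_1,\alpha_2,\gamma_5,\beta_2$ | $\xi_1,\xi_2,\xi_4$ | $(-1,0;\,0,1)$ | $\infty$ | $-1$ | | |
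| $\alpha_1,\delta_1$ | $\xi_3,\xi_5$ | $(j,-1;\,-1,0)$ | $0$ | $-1$ | | |
| $\alpha_1$ | $\gamma_3$ | $(-1,1;\,0,1)$ | $0$ | $+1$ | | $-1$ |
| $\delta_1$ | $\gamma_2$ | $(-2,1;\,-1,1)$ | $0$ | $+1$ | | $-1$ |
| $\delta_1,\delta_2,\gamma_6$ | $\beta_1,\beta_3$ | $(0,1;\,1,0)$ | $0$ | $+1$ | $0$ | $0$ |
| $\alpha_2,\delta_2$ | $\gamma_5,\gamma_6$ | $(1,0;\,0,-1)$ | $\infty$ | $+1$ | | |
| $\beta_2$ | $\gamma_4$ | $(-1,1;\,1,0)$ | $0$ | $+1$ | $-1$ | |
| $\beta_1$ | $\gamma_1$ | $(1,2;\,0,-1)$ | $1/2$ | $+1$ | $0$ | |
| $\beta_1,\beta_3,\gamma_2,\gamma_3$ | $\xi_1,\xi_2,\xi_4$ | $(0,1;\,1,0)$ | $0$ | $+1$ | $0$ | |
| $\beta_1$ | $\xi_5$ | $(-1,0;\,0,1)$ | $\infty$ | $-1$ | | |
| $\beta_1$ | $\gamma_3$ | $(1,1;\,1,0)$ | $0$ | $+1$ | $1$ | $0$ |
| $\beta_3,\gamma_2$ | $\gamma_5,\beta_2$ | $(0,-1;\,-1,0)$ | $0$ | $-1$ | $0$ | $0$ |
| $\gamma_3$ | $\gamma_4$ | $(1,1;\,0,-1)$ | $0$ | $+1$ | $1$ | |
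| $\gamma_7$ | $\gamma_6$ | $(0,1;\,1,-2)$ | $0$ | $+1$ | | $2$ |
| $\gamma_7$ | $\beta_3$ | $(-1,2;\,0,1)$ | $1/2$ | $+1$ | | $-1$ |

**Table 5.** The 32 molecules. A number in brackets is the mark $n$ of each atom over the preceding arc. Saddle atoms without brackets belong to no family.

| no. | word | no. | word |
|---|---|---|---|
| 1 | $\alpha_1\,\gamma_1$ | 17 | $\delta_1\,\gamma_2[-1]\,\beta_2\,\gamma_4\,\xi_1$ |
| 2 | $\alpha_1\,\gamma_3[1]\,\gamma_4\,\gamma_1$ | 18 | $\delta_1\,\gamma_2[-1]\,\gamma_5\,\xi_1$ |
| 3 | $\delta_1\,\beta_1[1]\,\gamma_3[2]\,\gamma_4\,\gamma_1$ | 19 | $\delta_1\,\gamma_2[-1]\,\gamma_5[-2]\,\gamma_1$ |
| 4 | $\delta_1\,\gamma_2[-1]\,\beta_2[-2]\,\gamma_4\,\gamma_1$ | 20 | $\delta_1\,\gamma_7\,\gamma_6\,\beta_1[0]\,\xi_1$ |
| 5 | $\delta_1\,\gamma_2[-1]\,\beta_2\,\xi_4$ | 21 | $\delta_1\,\gamma_7\,\beta_3[-1]\,\gamma_5\,\xi_1$ |
| 6 | $\delta_1\,\gamma_2[-1]\,\xi_2$ | 22 | $\delta_1\,\gamma_7\,\beta_3[-1]\,\xi_2$ |
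| 7 | $\delta_1\,\xi_3$ | 23 | $\delta_1\,\gamma_7\,\gamma_6\,\beta_1[0]\,\gamma_1$ |
| 8 | $\delta_1\,\beta_1[1]\,\gamma_3[0]\,\xi_4$ | 24 | $\delta_1\,\gamma_7\,\beta_3[-1]\,\gamma_5[-2]\,\gamma_1$ |
| 9 | $\alpha_1\,\gamma_3[-1]\,\xi_4$ | 25 | $\delta_2\,\gamma_6\,\beta_1[0]\,\xi_1$ |
| 10 | $\delta_1\,\beta_1\,\xi_5$ | 26 | $\delta_2\,\beta_3[0]\,\gamma_5\,\xi_1$ |
| 11 | $\alpha_1\,\xi_5$ | 27 | $\delta_2\,\beta_3[0]\,\xi_2$ |
| 12 | $\alpha_1\,\gamma_3[0]\,\gamma_4\,\xi_1$ | 28 | $\delta_2\,\gamma_6\,\beta_1[0]\,\gamma_1$ |
| 13 | $\alpha_1\,\xi_1$ | 29 | $\delta_2\,\beta_3[0]\,\gamma_5[-2]\,\gamma_1$ |
| 14 | $\delta_1\,\beta_1[1]\,\gamma_3[1]\,\gamma_4\,\xi_1$ | 30 | $\alpha_2\,\gamma_5\,\xi_1$ |
| 15 | $\delta_1\,\beta_1[0]\,\xi_1$ | 31 | $\alpha_2\,\xi_2$ |
| 16 | $\delta_1\,\beta_1[0]\,\gamma_1$ | 32 | $\alpha_2\,\gamma_5\,\gamma_1$ |

**Table 6.** Invariants that separate the classes of connected components.

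| saddle atoms | invariant | values | classes |
|---|---|---|---|
| none | $r$ | **1, 7, 11**: $0$. **13, 31**: $\infty$ | 2 |
| $B$ | $r$ on the single edge; $r$ on the two paired edges | **2, 9**: $(0;0,0)$ with $n=\pm1$. **12, 15, 27**: $(0;0,0)$ with $n=0$. **10**: $(\infty;0,0)$. **16**: $(\frac12;0,0)$. **22**: $(0;0,\frac12)$. **30**: $(\infty;\infty,\infty)$. **32**: $(0;\infty,\infty)$ | 7 |
| $2B$ | absolute values of $n$ | **3**: $\{1,2\}$. **8**: $\{1,0\}$. **14**: $\{1,1\}$ | 3 |
| $3B$ | $r$ from the middle $B$ to $A$; $r$ from either other $B$ to its two atoms $A$ | **20**: $(0;0,\infty)$. **21**: $(\infty;0,\frac12)$. **23**: $(\frac12;0,\infty)$. **24**: $(0;0,\frac12)$. **25**: $(0;\infty,\infty)$. **26**: $(\infty;0,0)$. **28**: $(\frac12;\infty,\infty)$. **29**: $(0;0,0)$ | 8 |
| $A^*$ | | **6** | 1 |
| $2A^*,B$ | $r$ from $B$ to $A$ | **18**: $\infty$. **19**: $0$ | 2 |
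| $2A^*,C_2$ | $r$ from $C_2$ to the atoms $A$ | **4**: $(0,0)$. **5**: $(\infty,\infty)$. **17**: $(0,\infty)$ | 3 |
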